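# The pull-in threshold of the free boundary MEMS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free boundary model of an electrostatic MEMS device has a sharp pull-in voltage for symmetric configurations, at every aspect ratio $\varepsilon>0$. For a clamped plate there are at least two steady states below this voltage. Above it every symmetric solution touches down in finite time, with or without inertia. The small aspect ratio model always overestimates the pull-in voltage, with error $O(\varepsilon^2)$. Without symmetry, we prove finite-time touchdown at large voltage for every $\varepsilon$, and the sharp threshold for small $\varepsilon$. The main tool is a new comparison principle for the nonlocal electrostatic force.

## 1. Introduction

Let $I=(-1,1)$. Call $u$ *admissible* if $u\in C^{1,\alpha}(\bar I)$ for some $\alpha>0$, $u(\pm1)=0$, and $m(u):=\min(1+u)>0$. The potential $\psi$ in $\Omega=\{(x,z):x\in I,\ -1<z<u(x)\}$ solves
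$$\Delta_\varepsilon\psi:=\varepsilon^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\Omega,\qquad \psi=\frac{1+z}{1+u(x)}\ \text{ on }\partial\Omega .$$
The electrostatic force and energy are
$$g(u)=g_\varepsilon(u)=(\varepsilon^2\psi_x^2+\psi_z^2)\big|_{z=u(x)},\qquad E(u)=\int_\Omega(\varepsilon^2\psi_x^2+\psi_z^2).$$
The deflection obeys
$$\gamma^2u_{tt}+u_t+Au=-\lambda g_\varepsilon(u),\qquad A=\beta\partial_x^4-\tau\partial_x^2,\qquad u=\beta u_x=0\ \text{ at }x=\pm1. \tag{1}$$
Here $\beta,\tau,\gamma\ge0$, $\beta+\tau>0$, and $\lambda>0$ is the voltage parameter. The small aspect ratio model is the case $\varepsilon=0$, with $g_0(u)=(1+u)^{-2}$.

A *steady state* is an admissible fixed point of $T_\lambda u=T^\varepsilon_\lambda u:=-\lambda A^{-1}g_\varepsilon(u)$. Set
$$\lambda^*_\varepsilon=\sup\{\lambda:\text{an even steady state exists}\},\qquad \Lambda_\varepsilon=\sup\{\lambda:\text{a steady state exists}\}.$$
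A solution with maximal existence time $T_m$ *touches down in finite time* if $T_m<\infty$ and $m(u(t))\to0$ as $t\to T_m$.

### Previous results

The model is meant to describe the pull-in instability: equilibria should exist exactly up to a threshold voltage, beyond which the plate collapses. For $\varepsilon=0$ this is known. See [EGG] for $\beta=0$, and [LW3] for even solutions when $\beta>0$.

For $\varepsilon>0$ this picture is conjectured in the survey [LW6, §1.3] and supported numerically in [FS]. As the survey stresses, the monotonicity used for $g_0$ was not known for $g_\varepsilon$. To my knowledge, the best results are the following.

* For $\beta=0$, steady states exist for small $\lambda$ and not for large $\lambda$ [LW1]. If also $\gamma=0$, then $T_m<\infty$ for large $\lambda$, but the singularity is not shown to be touchdown [ELW, LW7].
* For $\beta>0$, a stable steady state exists for small $\lambda$. Nonexistence for large $\lambda$ is proved only for small $\varepsilon$ [LW2]. Two steady states exist along a sequence $\lambda_j\to0$ [LW4]. Whether $T_m<\infty$ for large $\lambda$ is left open in [LW2].
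* For $\beta>0$ and $\varepsilon\to0$, certain steady states converge along subsequences, and solutions converge on a short time interval [LW5]. This does not determine the limit of the pull-in voltage.

### New results

**Theorem A (sharp threshold).** *Let $\varepsilon>0$. Then $0<\lambda_\varepsilon^*<\infty$, and an even steady state exists for every $\lambda\in(0,\lambda^*_\varepsilon)$. With $C=C(\beta,\tau)$,*
$$\lambda_0^*-C\varepsilon^2\le\lambda_\varepsilon^*\le\lambda_0^*. \tag{2}$$
*If $\beta>0$, there are at least two even steady states for each $\lambda<\lambda_\varepsilon^*$ and at least one for $\lambda=\lambda^*_\varepsilon$. Moreover, $\lambda^*_\varepsilon<\lambda_0^*$ in this case.*

**Theorem B (dynamics).** *Let $\varepsilon,\beta>0$ and $\gamma\ge0$.*

1. *Every solution of (1) either touches down in finite time or is global. A global solution satisfies $\inf_t m(u(t))>0$ and approaches the set of steady states in $C^1(\bar I)$.*
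2. *If $\lambda>\lambda_\varepsilon^*$, every solution with even data touches down in finite time. This includes the plate starting from rest.*
3. *If $\lambda<\lambda_\varepsilon^*$, there is a nonempty compact set $\Sigma$ of even steady states that is stable in the following sense. Given $r>0$, even data $(u^0,u^1)$ with $\operatorname{dist}_{H^2}(u^0,\Sigma)+\gamma\|u^1\|_2$ sufficiently small give a global solution that stays within $H^2$-distance $r$ of $\Sigma$.*

**Theorem C (no symmetry).** *Let $\varepsilon,\beta>0$ and $\gamma\geq0$. Then*
$$\Lambda_\varepsilon\le(\pi^3\beta+\pi\tau)\Big(\frac{e^{\pi\varepsilon}-1}{\pi\varepsilon}\Big)^2, \tag{3}$$
*and for $\lambda>\Lambda_\varepsilon$ every solution touches down in finite time. There is $\varepsilon_0(\beta,\tau)>0$ such that $\Lambda_\varepsilon=\lambda_\varepsilon^*$ for $\varepsilon\le\varepsilon_0$.*

We do not decide whether $\Lambda_\varepsilon=\lambda^*_\varepsilon$ for large $\varepsilon$, or whether the solution starting from rest is global for all $\lambda<\lambda_\varepsilon^*$ when $\gamma=0$. The self-stretching term allowed in [LW5] is not treated.

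The key point is Theorem 4 below. For even deflections, the *integrated* force $\int_0^xg(u)$ is a monotone function of the *slope* $u'$.

### Quoted results

Besides standard elliptic theory, we use the following.

**(F1)** [G, LW8] If $\beta>0$ and $0\not\equiv f\ge0$ is continuous, then $A^{-1}f>0$ in $I$.

**(F2)** [EGG], [LW3, Theorem 1.1] We have $0<\lambda_0^*<\infty$, and the model with $\varepsilon=0$ has an even classical steady state at $\lambda_0^*$.

**(F3)** [LW2] Let $\beta>0$. Take clamped data with $u^0>-1$, where $u^0\in H^4$ if $\gamma=0$ and $(u^0,u^1)\in H^5\times H^3$ if $\gamma>0$. Then (1) has a unique maximal solution $u\in C([0,T_m);H_0^2)\cap C^1([0,T_m);L^2)$, with $u\in L^1_{loc}H^4$ and $\gamma u_{tt}\in L^1_{loc}L^2$. These are the solutions meant above. Put
$$\|u\|_A^2=\beta\|u''\|_2^2+\tau\|u'\|_2^2,\qquad J(u)=\tfrac12\|u\|_A^2-\lambda E(u).$$
Then
$$\mathcal E(t):=\tfrac{\gamma^2}2\|u_t\|_2^2+J(u)=\mathcal E(0)-D(t),\qquad D(t):=\int_0^t\|u_t\|_2^2 . \tag{4}$$
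If $\gamma=0$ and $T_m<\infty$, then $\inf_tm(u(t))=0$. If $\gamma>0$, then for some $\sigma\in(0,\frac12)$ the pair $(u,u_t)$ satisfies the variation of constants formula for a $C_0$-group on $\mathbb H=(H^{2+\sigma}\cap H_0^2)\times H^\sigma$. In that case $T_m<\infty$ implies that $\inf_tm(u(t))=0$ or that $(u,u_t)$ is unbounded in $\mathbb H$.

**(F4)** [LW4, §2.1] For $s\in(\frac32,2]$ and $\sigma\in[0,\frac12)$, the map $g$ is continuous from $\{u\in H^s:\ u\text{ clamped},\ u>-1\}$ to $H^\sigma$.

## 2. The potential as a coordinate

**Lemma 1.** *Let $u$ be admissible. Then $\psi\in C^1(\bar\Omega)$, $\psi_z>0$ on $\bar\Omega$, and $|\psi_x(\pm1,z)|\le\|u'\|_\infty$. On each set $\{\|u\|_{C^{1,\alpha}}\le R,\ m(u)\ge\delta\}$, the map $g$ is bounded into $C(\bar I)$ and continuous with respect to uniform convergence.*

*Proof.* Rescaling $x$ makes $\psi$ harmonic. Away from the corners, use the boundary $C^{1,\alpha}$ estimate [GT, §8.11]. At the lower corners, $\psi-(1+z)$ extends harmonically by reflection.

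At the corner $(1,0)$, let $P=1+z-u'(1)(x-1)$. Then $\psi-P$ vanishes on the wall and is $O(r^{1+\alpha})$ on the top, where $r$ is the distance to the corner. Locally the domain lies in a sector $|\phi|\le\omega/2$ with $\omega<\pi$. Choose $\alpha'\in(0,\alpha]$ with $(1+\alpha')\omega<\pi$. The barrier $r^{1+\alpha'}\cos((1+\alpha')\phi)$ gives $|\psi-P|\le Cr^{1+\alpha'}$. The rescaled boundary estimate on dyadic annuli then gives a $C^{1,\alpha'}$ bound up to the corner. The other upper corner is treated in the same way.

Thus $\|\psi\|_{C^{1,\alpha'}(\bar\Omega)}\le C$, with $\alpha'$ and $C$ uniform on the stated sets. Continuity of $g$ follows from this bound, compactness, and uniqueness for the Dirichlet problem.

Since $0<\psi<1$, Hopf's lemma (valid for $C^{1,\alpha}$ boundaries) gives $\psi_z>0$ on the top and bottom. On the walls $\psi_z=1$. Hence $\psi_z>0$ everywhere by the maximum principle. The same principle gives $|\psi-(1+z)|\le\|u'\|_\infty(1\mp x)$, which proves the wall estimate. ∎

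We can therefore use the classical partial hodograph transform, whose variational use goes back to Friedrichs [F]. On the closure of $Q=I\times(0,1)$, define $h\in C^1(\bar Q)$ by $\psi(x,h(x,s))=s$. Then $h_s=1/\psi_z$, $h_x=-\psi_x/\psi_z$, and
$$h(x,0)=-1,\qquad h(\pm1,s)=s-1,\qquad h(x,1)=u(x).$$
The energy becomes
$$E(u)=\int_QL(\nabla h),\qquad L(p,q)=\frac{1+\varepsilon^2p^2}{q}.$$
The function $L$ is strictly convex on $\{q>0\}$, since its Hessian form at $(a,b)$ is $2b^2/q^3+2\varepsilon^2(a-pb/q)^2/q$. Put
$$G=-L_q(\nabla h)=\frac{1+\varepsilon^2h_x^2}{h_s^2}=\varepsilon^2\psi_x^2+\psi_z^2,\qquad B=L_p(\nabla h)=-2\varepsilon^2\psi_x .$$
The form
$$G\,dx+B\,ds=(\psi_z^2-\varepsilon^2\psi_x^2)\,dx-2\varepsilon^2\psi_x\psi_z\,dz$$
is closed because $\Delta_\varepsilon\psi=0$. Hence there is $\theta\in C^1(\bar Q)$ with
$$\theta_x=G,\qquad\theta_s=B,\qquad\theta(x,1)=\Phi(u)(x):=\int_0^xg(u). \tag{5}$$
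Stokes' theorem gives, for every $k\in C^1(\bar Q)$ that vanishes on $s=0$ and on $x=\pm1$,
$$\int_QDL(\nabla h)\cdot\nabla k=-\int_Ig(u)\,k(\cdot,1). \tag{6}$$
Since $\int_0^1h_s\,ds=1+u$, Jensen's inequality gives
$$\int_0^1G\,ds\ge\int_0^1h_s^{-2}\,ds\ge(1+u)^{-2}. \tag{7}$$

**Lemma 2.** *For admissible $u$ and $w$,*
$$E(w)\ge E(u)-\int_Ig(u)(w-u), \tag{8}$$
$$-\int_Ig(u)\,u\ge\frac12\int_I(1+u)^{-2}-1, \tag{9}$$
$$\int_I(1+u)^{-2}\ge\frac1{4m(u)(1+\|u'\|_\infty)}. \tag{10}$$
*If also $u\in H_0^2$, then*
$$E(u)\le\int_I(1+u)^{-1}+\sqrt2\,\varepsilon^2\|u''\|_2 . \tag{11}$$

*Proof.* Inequality (8) follows from the convexity of $L$ and (6) with $k=h_w-h_u$.

Taking $k=h-(s-1)$ in (6) gives
$$-\int_Ig(u)u=\int_Q\Big(\frac{\varepsilon^2h_x^2}{h_s}+G-\frac1{h_s}\Big)\ge\int_Q\Big(\frac1{2h_s^2}-\frac12\Big).$$
Together with (7), this proves (9).

For (10), note that $1+u\le2m(u)$ on an interval of length $m(u)/(1+\|u'\|_\infty)$.

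By convexity and (6), $h$ minimizes $\int_QL$ for its boundary values. Comparing with $-1+sv$, where $v=1+u$, gives $E(u)\le\int_I(1+\varepsilon^2v'^2/3)/v$. Integration by parts gives $\int v'^4/v^2=3\int v'^2v''/v$. This yields the well-known bound $\|v'^2/v\|_2\le3\|v''\|_2$, and (11) follows. ∎

**Lemma 3.** *Let $u$ be admissible, with $\|u\|_{C^2}\le R$ and $m(u)\ge\delta$. For $\varepsilon\le\varepsilon_1(R,\delta)$ and with $C=C(R,\delta)$,*
$$|\psi_z-(1+u)^{-1}|\le C\varepsilon^2,\qquad|\psi_x|\le C,\qquad|g_\varepsilon(u)-g_0(u)|\le C\varepsilon^2 .$$

*Proof.* Let $b=(1+z)/(1+u)$. Then $|\Delta_\varepsilon b|+|\Delta_\varepsilon b_z|\le C\varepsilon^2$, and $\Delta_\varepsilon[b(1-b)]\le-(1+R)^{-2}$ for small $\varepsilon$. Hence $|\psi-b|\le C\varepsilon^2b(1-b)$.

It follows that $|\psi_z-b_z|\le C\varepsilon^2$ on $\partial\Omega$. The barrier $C\varepsilon^2(1+b(1-b))$ extends this bound to $\Omega$. Next, $\psi_x$ vanishes on the bottom, equals $-u'\psi_z$ on the top, and is bounded on the walls. So $|\psi_x|\le C$ in $\Omega$. The last estimate follows from the first two. ∎

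## 3. The comparison principle

For even $C^1$ functions vanishing at $\pm1$, write
$$u\preceq w\quad\Longleftrightarrow\quad u'\le w'\ \text{ on }[0,1].$$
This implies $w\le u$, so $w$ is the more deflected plate.

**Theorem 4.** *If $u_1\preceq u_2$ are even and admissible, then $\Phi(u_1)\le\Phi(u_2)$ on $[0,1]$.*

*Proof.* Work on $Q_+=(0,1)^2$, and put
$$H=h_2-h_1,\qquad\Theta=\theta_2-\theta_1,\qquad Z=\min(\Theta,0).$$
By evenness, $B_i(0,s)=0$. Thus $\theta_i(0,s)=0$, and $Z=0$ on $x=0$. Also $H=0$ on $s=0$ and on $x=1$. Therefore
$$\int_{Q_+}(Z_sH_x-Z_xH_s)=\int_0^1Z(x,1)\,(u_2'-u_1')\,dx\le0 .$$
The integration by parts is valid because $Z$ is Lipschitz and $H$ is a $C^1$ limit of smooth functions.

By (5), the integrand on the left equals almost everywhere
$$\mathbf 1_{\{\Theta<0\}}\,\big(DL(\nabla h_2)-DL(\nabla h_1)\big)\cdot(\nabla h_2-\nabla h_1).$$
Strict convexity of $L$ forces $\nabla h_1=\nabla h_2$ on $\{\Theta<0\}$. There $\nabla\Theta=0$ as well. So $Z$ is constant, hence zero. Setting $s=1$ proves the claim. ∎

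For $\varepsilon=0$ the conclusion is immediate from $u_2\le u_1$.

The elastic operator respects the same order. Let $f$ be even and continuous, and put $F(x)=\int_0^xf$ and $w=-A^{-1}f$. Then $p=w'$ solves
$$-\beta p''+\tau p=F\ \text{ on }(0,1),\qquad\beta p(0)=\beta p(1)=0. \tag{12}$$
Thus $F\ge0$ on $[0,1]$ implies $w\succeq0$. Combined with Theorem 4, this gives, for even admissible functions,
$$T_\lambda u\succeq0,\qquad u_1\preceq u_2\ \Longrightarrow\ T_\lambda u_1\preceq T_\lambda u_2 . \tag{13}$$

For $\beta>0$, let $X$ be the space of even clamped $C^2$ functions, and let $K^\circ$ be the interior of the cone $\{w\in X:w\succeq0\}$. If $0\not\equiv F\ge0$, the strong maximum principle gives $p>0$ in $(0,1)$ and $p'(0)>0>p'(1)$. So in that case $w\in K^\circ$.

**Lemma 5.** *Let $\varepsilon\ge0$. If an even admissible $\bar u$ satisfies $T_\lambda\bar u\preceq\bar u$, then an even steady state exists at voltage $\lambda$.*

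*Proof.* Put $u_0=0$ and $u_{n+1}=T_\lambda u_n$. By (13), $0\preceq u_n\preceq u_{n+1}\preceq\bar u$. Hence $\|u_n'\|_\infty\le\|\bar u'\|_\infty$, $m(u_n)\ge m(\bar u)$, and $u_n$ converges uniformly. By Lemma 1, the limit is a steady state provided $(u_n)$ is bounded in some $C^{1,\alpha}$.

If $\beta>0$, this bound follows from (12) and $0\le\Phi(u_n)\le\Phi(\bar u)$. If $\varepsilon=0$, it holds because $g_0(u_n)$ is bounded.

Suppose $\beta=0<\varepsilon$, and rescale $x$. The domains $\Omega_n$ are uniformly Lipschitz and have uniformly Lipschitz boundary data. Each boundary point is the vertex of a sector containing $\Omega_n$, of a fixed opening $\omega<2\pi$. Choose $\kappa\in(\frac12,1)$ with $\kappa\omega<\pi$. The barrier $r^\kappa\cos\kappa\phi$ and interior estimates give $|\nabla\psi_n|\le Cd^{\kappa-1}$, where $d$ is the distance to the boundary.

In the variables $(x,z)$ we obtain $|\nabla\theta_n|\le Cd^{2\kappa-2}$. Since $2\kappa-2>-1$, the functions $\theta_n$ are bounded in $C^{2\kappa-1}(\bar\Omega_n)$. Hence $u_{n+1}'=\lambda\Phi(u_n)/\tau$ is bounded in $C^{2\kappa-1}$. ∎

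## 4. Bounds for all steady states

No symmetry is assumed in this section.

**Proposition 6.** *Let $\beta>0$. Then (3) holds. Given $\bar\varepsilon,\underline\lambda>0$, there are $C,\delta_0>0$ such that every steady state with $0<\varepsilon\le\bar\varepsilon$ and $\lambda\ge\underline\lambda$ satisfies $\|u\|_{C^3}\le C$ and $m(u)\ge\delta_0$.*

*Proof.* By (F1), $-1<u\le0$. Let $\varphi=\cos(\pi x/2)$, so that $\|\varphi\|_2=1$. Put $y(s)^2=\int_IG(x,s)\varphi^2\,dx$. Testing the equation with the clamped function $\varphi^2$ gives
$$\lambda y(1)^2=-\int_Iu\,A(\varphi^2)\le\int_I\big(A(\varphi^2)\big)_+=\pi^3\beta+\pi\tau. \tag{14}$$

*Step 1: the voltage.* By (5), $y^2=-2\int\theta\varphi\varphi'$, so $yy'=-\int B\varphi\varphi'$. Since $|B|\le2\varepsilon\sqrt G$, we get $|y'|\le2\varepsilon\|\varphi'\|_2=\pi\varepsilon$. Also $h_s\ge G^{-1/2}$. Jensen's inequality now gives
$$1\ge\int_I(1+u)\varphi^2=\int_Qh_s\varphi^2\ge\int_0^1\frac{ds}{y(s)}\ge\frac1{\pi\varepsilon}\log\Big(1+\frac{\pi\varepsilon}{y(1)}\Big).$$
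Thus $y(1)\ge\pi\varepsilon/(e^{\pi\varepsilon}-1)$, and (14) yields (3).

*Step 2: the slope.* For $x\in\bar I$, let $\xi\in H_0^2$ represent the functional $w\mapsto w'(x)$ in the inner product of $\|\cdot\|_A$. Then $\xi$ is bounded in $H^2$, and $\beta\xi''-\tau\xi$ is an affine function plus a unit step. Hence $\xi''$ is bounded and $|\xi|\le C\varphi^2$, uniformly in $x$. By (14),
$$|u'(x)|=\lambda\Big|\int_Ig(u)\xi\Big|\le\ell,\qquad\ell=\ell(\beta,\tau).$$

*Step 3: the total force.* Let $N(s)=\int_IG\,dx=\theta(1,s)-\theta(-1,s)$. The wall estimate in Lemma 1 gives $|N'|\le4\varepsilon^2\ell$.

Fix $x_0\in I$ and put $a=1+u(x_0)$. The function
$$\frac{2(1+z)}a+\frac{\ell^2}{a^2}\big[(x-x_0)^2-\varepsilon^2z(1+z)\big]$$
is annihilated by $\Delta_\varepsilon$ and dominates $\psi$ on the bottom and the walls. On the top it is at least $2(1-t)+t^2\ge1$, where $t=\ell|x-x_0|/a$. It vanishes at $(x_0,-1)$, so
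$$G(x_0,0)^{1/2}=\psi_z(x_0,-1)\le2/a+\varepsilon^2\ell^2/a^2 .$$
This bounds $G(\cdot,0)$ where $u\ge-\frac12$. Elsewhere $1-|x|\ge1/(2\ell)$, so $\varphi$ is bounded below. Therefore
$$N(0)\le C+Cy(0)^2\le C+Cy(1)^2 .$$
By (3) and (14), $\|Au\|_1=\lambda N(1)\le C$. This gives the $C^3$ bound.

Finally, (9) gives $\int(1+u)^{-2}\le2+2N(1)\le2+C/\underline\lambda$. Then (10) bounds $m(u)$ from below. ∎

## 5. Proof of Theorem A

**The threshold.** For small $c>0$, the function $\bar u=-cA^{-1}1$ is admissible. By (12), $T_\lambda\bar u\preceq\bar u$ whenever $\lambda\|g(\bar u)\|_\infty\le c$. So $\lambda_\varepsilon^*>0$ by Lemma 5.

If $\bar u$ is an even steady state at $\bar\lambda>\lambda$, then $T_\lambda\bar u=(\lambda/\bar\lambda)\bar u\preceq\bar u$. Hence even steady states exist for all $\lambda<\lambda_\varepsilon^*$.

**Upper bound in (2).** Let $u$ be an even steady state at $\lambda$. Then $u\succeq0$, so $u\le0$ and $\psi\ge1+z$. It follows that $\psi_x\le0$ on the right wall. We also have $\psi_x\le0$ on the right half of the top, and $\psi_x=0$ on the bottom and on the axis. Thus $\theta_s=B\ge0$ in $Q_+$. By (7), for $x\in[0,1]$,
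$$\int_0^xg_\varepsilon(u)=\theta(x,1)\ge\int_0^1\theta(x,s)\,ds=\int_0^x\!\!\int_0^1G\ge\int_0^xg_0(u). \tag{15}$$
By (12), $T^0_\lambda u\preceq u$. Lemma 5 with $\varepsilon=0$ gives $\lambda\le\lambda_0^*$.

**Lower bound in (2).** Let $u^*$ be the steady state in (F2). For small $\varepsilon$, Lemma 3 gives $g_\varepsilon(u^*)\le(1+C\varepsilon^2)g_0(u^*)$. So $T_\lambda^\varepsilon u^*\preceq u^*$ for $\lambda=\lambda_0^*/(1+C\varepsilon^2)$, and Lemma 5 applies. Increasing $C$ covers the remaining values of $\varepsilon$.

From now on, $\beta>0$.

**The endpoint and strictness.** By Proposition 6 and Lemma 1, a subsequence of even steady states with $\lambda\uparrow\lambda^*_\varepsilon$ converges to an even steady state $\bar u$ at $\lambda_\varepsilon^*$.

Since $\bar u\in K^\circ$, we have $B(x,1)=2\varepsilon^2\bar u'\psi_z>0$ on $(0,1)$. So (15) is strict there, and $\bar u-T^0_\lambda\bar u\in K^\circ$ at $\lambda=\lambda_\varepsilon^*$. This persists for slightly larger $\lambda$. By Lemma 5, $\lambda_0^*>\lambda_\varepsilon^*$.

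**Two solutions.** We use a standard degree argument for order-preserving maps, as in [A]. Fix $\lambda<\lambda_\varepsilon^*$. If $0\preceq u\preceq\bar u$, then
$$\bar u-T_\lambda u\succeq(1-\lambda/\lambda_\varepsilon^*)\bar u\in K^\circ .$$
Consequently
$$T_\lambda u\in\mathcal W:=K^\circ\cap(\bar u-K^\circ)\qquad\text{for admissible }u\text{ with }0\preceq u\preceq\bar u. \tag{16}$$
These images are bounded in $X$, by (12) and Theorem 4.

Choose $\mathcal O=\{u\in X:\|u\|_{C^2}<R,\ m(u)>\delta\}$ to contain these images and all even steady states with voltage at least $\lambda$. Proposition 6 makes this possible. By Lemma 1, $T_\lambda$ is compact and continuous on $\bar{\mathcal O}$.

Raising the voltage beyond $\lambda_\varepsilon^*$ shows that $\deg(\mathrm{id}-T_\lambda,\mathcal O,0)=0$. On the other hand, $T_\lambda$ maps the closure of the open convex set $\mathcal O\cap\mathcal W$ into $\mathcal O\cap\mathcal W$, so the degree on this set is $1$. There is thus one fixed point in this set and another outside it. ∎

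## 6. Proof of Theorem B

Write $m(t)=m(u(t))$. Constants may depend on the parameters and on the initial data.

**Step 1: bounds away from touchdown.** If $m(t)\ge\delta$, then (4) and (11) give
$$\|u(t)\|_{H^2}+D(t)\le C_\delta. \tag{17}$$
If $s<t$ and $m(s),m(t)\ge\delta$, interpolation between $L^2$ and $H^1$ therefore gives
$$\|u(t)-u(s)\|_\infty\le C_\delta\big[(t-s)(D(t)-D(s))\big]^{1/4}. \tag{18}$$

**Step 2: if $T_m<\infty$, then $m(t)\to0$.** Otherwise there is $\delta>0$ such that $m(s)>2\delta$ at times $s$ arbitrarily close to $T_m$. By (17) and (18), $m$ cannot reach $\delta$ after such a time $s$ once $T_m-s$ is small. Hence $\inf m>0$, and $u$ is bounded in $H^2$.

For $\gamma=0$ this contradicts (F3). For $\gamma>0$, (F4) and the compact embedding $H^2\subset H^{7/4}$ bound $g(u(t))$ in $H^\sigma$. Variation of constants then bounds $(u,u_t)$ in $\mathbb H$, which again contradicts (F3).

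In Steps 3–5 we assume $T_m=\infty$.

**Step 3: the energy is bounded below.** Put
$$V=\gamma^2(u,u_t)_{L^2}+\tfrac12\|u\|_2^2,\qquad S=\|u\|_A^2+\lambda\int_I(1+u)^{-2}.$$
By (11), $\lambda E(u)\le C\sqrt S$. Testing (1) with $u$ and using (9), we find
$$V'+4\mathcal E\ge3\gamma^2\|u_t\|_2^2+\tfrac12S-\lambda-4\lambda E(u)\ge3\gamma^2\|u_t\|_2^2+\tfrac14S-C_0. \tag{19}$$

We claim that $4\mathcal E\ge-C_0$, and prove this by Levine's concavity method [L]. If the claim fails, shift time so that $4\mathcal E(0)+C_0=-2\kappa<0$. Then $V'\ge3\gamma^2\|u_t\|_2^2+4D+2\kappa$. For $T,t_1>0$ and $0\le t\le T$, let
$$M(t)=\gamma^2\|u\|_2^2+\int_0^t\|u\|_2^2+(T-t)\|u(0)\|_2^2+\kappa(t+t_1)^2 .$$
Then
$$M'=2\gamma^2(u,u_t)+2\int_0^t(u,u_t)+2\kappa(t+t_1),\qquad M''=2V'+2\kappa .$$
With $Y=\gamma^2\|u_t\|_2^2+D+\kappa$, we have $M''\ge6Y$. The Cauchy–Schwarz inequality gives $M'^2\le4MY$. So $M^{-1/2}$ is positive and concave on $[0,T]$, which implies $TM'(0)<2M(0)$.

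The number $M'(0)$ does not depend on $T$, and we can fix $t_1$ so that $M'(0)>2\|u(0)\|_2^2$. Since $M(0)=T\|u(0)\|_2^2+\text{const}$, large $T$ gives a contradiction. This proves the claim, and (4) yields $D(\infty)<\infty$.

**Step 4: $\limsup_{t\to\infty}m(t)>0$.** Since $D(\infty)<\infty$, we have $\|u(t)\|_2^2\le C(1+t)$. There are also times $t_n\to\infty$ with $\|u_t(t_n)\|_2\le1$. Thus $V(t_n)\le C(1+t_n)$.

Integrating (19) and using $\mathcal E\le\mathcal E(0)$ gives $\int_0^{t_n}S\le C(1+t_n)$. Hence $S$ is bounded along a sequence of times tending to infinity. By (10), $m$ is bounded below along this sequence.

**Step 5: convergence.** Let $s_n\to\infty$ be any sequence with $m(s_n)\ge2\delta>0$. Since $D(s_n+1)-D(s_n)\to0$, (18) shows that $m>\delta$ on $[s_n,s_n+1]$ for large $n$.

By (17) and (18), a subsequence of $u(s_n+\cdot)$ is bounded in $H^2$ and converges in $C^1(\bar I)$, uniformly on $[0,1]$, to a time-independent $U\in H_0^2$. By Lemma 1, $g(u(s_n+\cdot))\to g(U)$ uniformly. Passing to the limit in (1) in the sense of distributions shows that $U$ is a steady state.

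By Proposition 6, all steady states at this voltage satisfy $m(U)\ge\delta_0$. Hence $\limsup m(t)\ge\delta_0$, and $m(t)$ cannot equal $\delta_0/2$ at arbitrarily large times. By continuity, $m(t)>\delta_0/2$ for all large $t$. The preceding argument now applies to every sequence $s_n\to\infty$. This proves part 1.

By uniqueness, even data give even solutions. If such a solution is global, it produces an even steady state $U$, so $\lambda\le\lambda^*_\varepsilon$. This proves part 2.

**Step 6: stability.** Let $\lambda<\lambda_\varepsilon^*$, and let $\bar u$ be as in Section 5. Work in the even subspace of $H_0^2$ with norm $\|\cdot\|_A$. Inequality (8) and the definition of $T_\lambda$ give
$$J(T_\lambda u)\le J(u)-\tfrac12\|u-T_\lambda u\|_A^2 . \tag{20}$$

On $\mathcal C=\{0\preceq u\preceq\bar u\}$, the functional $J$ is coercive by (11). It is weakly lower semicontinuous there, because (8) and Lemma 1 make $E$ weakly sequentially continuous. Let $j$ be its minimum on $\mathcal C$ and $\Sigma$ the set of minimizers. By (16) and (20), $\Sigma$ consists of steady states, so it is compact by Proposition 6.

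The map $T_\lambda$ is continuous from the $H^2$ topology into $X$, and $\mathcal W$ is open in $X$. So for small $r$, on the closed $r$-neighborhood of $\Sigma$, the gap $m$ is bounded below and $T_\lambda$ takes values in $\mathcal C$. We claim that
$$j_r:=\inf\{J(u):\operatorname{dist}(u,\Sigma)=r\}>j.$$
Otherwise, take $u_n$ at distance $r$ with $\limsup J(u_n)\le j$. By (20), $J(T_\lambda u_n)\to j$ and $\|u_n-T_\lambda u_n\|_A\to0$. The sequence $T_\lambda u_n$ is bounded in $C^4$, so a subsequence converges to a point of $\Sigma$. This contradicts $\operatorname{dist}(u_n,\Sigma)=r$.

Data as in part 3 satisfy $\mathcal E(0)<j_r$. By (4), the solution never reaches distance $r$ from $\Sigma$. It is global by Step 2. ∎

## 7. Proof of Theorem C

Proposition 6 gives (3), and Theorem B(1) gives touchdown for $\lambda>\Lambda_\varepsilon$. It remains to show that, for small $\varepsilon$, every steady state with $\lambda\ge\lambda_\varepsilon^*$ is even.

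Suppose instead that $u_n$ are non-even steady states with $\varepsilon_n\to0$ and $\lambda_n\ge\lambda^*_{\varepsilon_n}$. By (2), Proposition 6 and Lemma 3, along a subsequence $\lambda_n\to\bar\lambda\ge\lambda_0^*$ and $u_n\to U$ in $C^2$. The limit is admissible and satisfies $AU=-\bar\lambda(1+U)^{-2}$.

**Step 1: $U$ is linearly unstable.** Drop the index $n$. The reflection $\tilde u(x)=u(-x)$ is also a steady state, with hodograph function $\tilde h$. Put
$$w=u-\tilde u,\qquad H=h-\tilde h,\qquad\mathsf a=\int_0^1D^2L\big(t\nabla h+(1-t)\nabla\tilde h\big)\,dt .$$
Subtract the identities (6) for $u$ and $\tilde u$, and take first $k=H$ and then $k=sw$. This gives
$$\lambda^{-1}\|w\|_A^2=\int_Q\mathsf a\nabla H\cdot\nabla H=\int_Q\mathsf a\nabla H\cdot\nabla(sw).$$
The matrix $\mathsf a$ is symmetric and positive. By Cauchy–Schwarz, this quantity is therefore at most $\int_Q\mathsf a\nabla(sw)\cdot\nabla(sw)$.

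By Lemma 3 and the convexity of $q\mapsto q^{-3}$,
$$|\mathsf a_{11}|+|\mathsf a_{12}|\le C\varepsilon^2,\qquad\mathsf a_{22}\le(1+u)^{-3}+(1+\tilde u)^{-3}+C\varepsilon^2 .$$
Since $w^2$ is even, we obtain
$$\|w\|_A^2\le2\lambda\int_I(1+u)^{-3}w^2+C\varepsilon^2\|w\|_A^2 .$$
Divide by $\|w_n\|_A^2$ and pass to a weak limit of $w_n/\|w_n\|_A$. This produces an odd $w_\infty\in H_0^2$ with
$$\|w_\infty\|_A^2\le1\le\int_Ic\,w_\infty^2,\qquad c:=2\bar\lambda(1+U)^{-3}.$$

Let $\rho$ be the first eigenvalue of $A\chi=\rho c\chi$. By (F1) and the Perron–Frobenius argument, it is simple and has an eigenfunction $\chi>0$ in $I$. The odd function $w_\infty$ cannot be a first eigenfunction. Hence $\rho<1$.

**Step 2: contradiction.** Put $\xi=\chi-\eta A^{-1}1$. For small $\eta>0$,
$$A\xi-c\xi=-(1-\rho)c\chi-\eta(1-cA^{-1}1)<0\quad\text{on }\bar I.$$
So for small $t>0$, the admissible function $W=U+t\xi$ satisfies $AW+\bar\lambda(1+W)^{-2}<0$ on $\bar I$. The same inequality holds with some $\lambda>\bar\lambda$ in place of $\bar\lambda$.

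By (F1), $W\le T_\lambda^0W\le0$, and $T^0_\lambda$ preserves the pointwise order. Its iterates starting from $0$ are thus even, decreasing, and bounded below by $W$. They converge to an even steady state for $\varepsilon=0$ at a voltage $\lambda>\lambda_0^*$. This contradicts the definition of $\lambda_0^*$. ∎

## References

[A] H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, *SIAM Rev.* 18 (1976).

[EGG] P. Esposito, N. Ghoussoub, Y. Guo, *Mathematical Analysis of Partial Differential Equations Modeling Electrostatic MEMS*, Courant Lecture Notes 20, 2010.

[ELW] J. Escher, Ph. Laurençot, Ch. Walker, A parabolic free boundary problem modeling electrostatic MEMS, *Arch. Ration. Mech. Anal.* 211 (2014).

[F] K. Friedrichs, Über ein Minimumproblem für Potentialströmungen mit freiem Rande, *Math. Ann.* 109 (1934).

[FS] G. Flores, N. F. Smyth, A numerical study of the pull-in instability in some free boundary models for MEMS, arXiv:1409.1291.

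[G] H.-Ch. Grunau, Positivity, change of sign and buckling eigenvalues in a one-dimensional fourth order model problem, *Adv. Differential Equations* 7 (2002).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[L] H. A. Levine, Some additional remarks on the nonexistence of global solutions to nonlinear wave equations, *SIAM J. Math. Anal.* 5 (1974).

The following papers are by Ph. Laurençot and Ch. Walker.

[LW1] A stationary free boundary problem modeling electrostatic MEMS, *Arch. Ration. Mech. Anal.* 207 (2013).

[LW2] A free boundary problem modeling electrostatic MEMS: I. Linear bending effects, *Math. Ann.* 360 (2014); arXiv:1308.6235.

[LW3] A fourth-order model for MEMS with clamped boundary conditions, *Proc. Lond. Math. Soc.* 109 (2014); arXiv:1304.2296.

[LW4] A variational approach to a stationary free boundary problem modeling MEMS, *ESAIM Control Optim. Calc. Var.* 22 (2016); arXiv:1409.2812.

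[LW5] Vanishing aspect ratio limit for a fourth-order MEMS model, arXiv preprint, January 2016.

[LW6] Some singular equations modeling MEMS, *Bull. Amer. Math. Soc.* 54 (2017); arXiv:1706.02959.

[LW7] Finite time singularity in a MEMS model revisited, *Z. Anal. Anwend.* 37 (2018).

[LW8] Sign-preserving property for some fourth-order elliptic operators in one dimension or in radial symmetry, *J. Anal. Math.* 127 (2015).
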